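\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{propalph}{Proposition}
\renewcommand{\thepropalph}{\Alph{propalph}}
\newtheorem*{maintheo}{Main Theorem}

\newcommand{\partn}[1]{\smallskip \noindent \textbf{#1.}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\chicrit}{\chi_{\operatorname{crit}}(c)}

\begin{document}

\title[Low-temperature phase transitions without puzzles]{Low-temperature phase transitions without puzzles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Coronel and Rivera-Letelier: There is a real quadratic map with a non-recurrent critical point whose real and complex geometric pressure functions each have a corner after their first zero, with a unique equilibrium state at the corner.
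Two polynomial factorizations replace the Yoccoz puzzles of the original proof, and all the conclusions are read off from one Gibbs state of a first return map.
\end{abstract}

\maketitle

\section{Introduction}
For a uniformly hyperbolic system, the pressure of a H{\"o}lder potential depends analytically on the temperature.
This is part of the theory founded by Sinai, Bowen and Ruelle~\cite{Sin72,Bow75,Rue76}.
A critical point can destroy this regularity, and the quadratic family
$$ f_c(z) := z^2 + c $$
is a natural place to ask how.
For real~$c$ there are two pressure functions attached to the geometric potential~$-t \log |Df_c|$, one for the interval dynamics and one for the Julia set.
A point where such a function is not real analytic is a \emph{phase transition}.
See~\cite{PrzRiv11,Prz18} for the general theory.

Phase transitions at negative~$t$ were described by Makarov and Smirnov~\cite{MakSmi00}.
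At positive~$t$, a lack of expansion produces a phase transition at the first zero of the pressure~\cite{NowSan98,PrzRivSmi03}.
Coronel and Rivera-Letelier discovered that a phase transition can also occur after the first zero, even when the critical point is non-recurrent~\cite{CorRiv13}.
Their example is modeled on some conformal Cantor sets of Makarov and Smirnov~\cite[\S5]{MakSmi03}.
They later obtained phase transitions of high order~\cite{CorRiv15} and sensitive dependence of equilibrium states~\cite{CorRiv17,CorRiv18}, building on the same construction.

That construction uses external rays, Yoccoz puzzles and para-puzzles, holomorphic motions and kneading theory.
The pressure is then computed through the tree of preimages of the critical point and a Bowen type formula, and the equilibrium state is studied through conformal measures and a uniqueness theorem of Dobbs.
In this paper we prove the Main Theorem of~\cite{CorRiv13} with none of these tools.
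Beyond textbook facts, we quote only the Koebe distortion theorem, the formulas of Kac and Abramov, and the basic theorem on Gibbs states of a countable full shift.

\subsection{Statement of results}
For~$c$ in~$[-2,-1]$ the interval~$I_c := [c, f_c(c)]$ is invariant by~$f_c$.
Let~$X$ be either~$I_c$ or the Julia set~$J_c$.
For an invariant Borel probability measure~$\mu$ on~$X$, write~$h_\mu$ for its entropy and~$\chi_\mu := \int \log |Df_c| \, d\mu$ for its Lyapunov exponent.
The \emph{geometric pressure function} of~$f_c|_X$ is
$$ P_X(t) := \sup_\mu \, (h_\mu - t \chi_\mu), $$
and a measure attaining the supremum is an \emph{equilibrium state} for~$-t \log |Df_c|$.
The functions~$P_{I_c}$ and~$P_{J_c}$ are denoted by~$P_c^{\R}$ and~$P_c^{\C}$ in~\cite{CorRiv13}.
A phase transition at~$t_* > 0$ is of \emph{low temperature} if~$P_X(t_*) < 0$.
Put
$$ \chicrit := \liminf_{p \to +\infty} \frac{1}{p} \log |Df_c^p(c)|. $$

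\begin{maintheo}
There are real parameters~$c$ arbitrarily close to~$-2$ such that the critical point of~$f_c$ is non-recurrent, $\chicrit > 0$, the map~$f_c|_{I_c}$ is topologically exact, and the following holds both for~$X = I_c$ and for~$X = J_c$.
There is~$t_* > 0$, depending on~$X$, such that
$$ P_X(t) = - t \chicrit / 2 \quad \text{for every } t \ge t_*, $$
and such that~$P_X$ is not differentiable at~$t_*$.
In particular, $f_c|_X$ has a low-temperature phase transition at~$t_*$.
Furthermore, $f_c|_X$ has a unique equilibrium state for~$-t_* \log |Df_c|$, and this measure is ergodic and has positive entropy.
\end{maintheo}

The remarks on mixing and decay of correlations that accompany the theorem in~\cite{CorRiv13} are not part of its statement, and we do not discuss them.

\subsection{Organization}
The mechanism behind the example is that of~\cite{MakSmi03,CorRiv13}.
The critical value first stays for a long time near the most repelling fixed point.
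It then follows a periodic orbit, which it leaves for about~$\sqrt{k}$ of its first~$k$ steps to visit a more repelling one.
Orbits that come close to the critical point inherit only the square root of the derivative along the critical orbit, so at low temperatures they dominate the pressure.
What is new here is the way this mechanism is realized and verified.

In~\S\ref{s:preliminaries} we state the results we quote and prove two estimates, each from a factorization.
The first is expansion in the metric~$|dz|/|\beta^2 - z^2|^{1/2}$, where~$\beta$ is the positive fixed point.
This is the classical metric of the Chebyshev map, used on the real line in proofs of Jakobson's theorem such as~\cite{Yoc19}.
It works equally well at complex points.
The second is a distortion bound.

In~\S\ref{s:parameters} we find the parameter with the intermediate value theorem.
We use a horseshoe of~$f_c^2$, where~\cite{CorRiv13} uses one of~$f_c^3$.
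This has two advantages: $|Df_c| > 1$ at every point of the orbit of the critical value, and the two relevant multipliers are compared in one line.

In~\S\ref{s:reduced} we state the properties of a first return map as Proposition~\ref{p:induced}, and deduce the Main Theorem from them.
The deduction is made directly on invariant measures, so the value of the pressure, the corner, and the existence and uniqueness of the equilibrium state all come from the same identity.

Proposition~\ref{p:induced} is proved in~\S\ref{s:induced}.
We split each return into a bound period and a free period, in the manner of Benedicks and Carleson~\cite{BenCar85}.
The domain of the return map is obtained by the construction of nice sets due to Rivera-Letelier~\cite{Riv07}, see also~\cite{Dob11}; we include the short argument.

\section{Preliminaries}
\label{s:preliminaries}
Put~$\N_0 := \{0, 1, 2, \ldots\}$ and~$B(s) := \{ z \in \C \mid |z| < s \}$.

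\subsection{Koebe principle}
\label{ss:Koebe}
If~$g$ is univalent on the unit disk, then
$$ |D^2g(z)/Dg(z)| \le (4 + 2|z|)/(1 - |z|^2), $$
see~\cite[Chapter~I]{CarGam93}.
Rescaling, if~$g$ is univalent on~$B(1/2)$, then~$\log |Dg|$ is $14$-Lipschitz on~$B(1/4)$.

\subsection{First return maps}
\label{ss:Kac}
Let~$f$ be a continuous map of a compact metric space, $V$ a Borel set, and~$V_\infty$ the set of points of~$V$ that visit~$V$ infinitely often.
Let~$m$ be the first return time to~$V$ and~$F := f^m \colon V_\infty \to V_\infty$ the first return map.
Then~$\mu \mapsto \nu := \mu|_V / \mu(V)$ is a bijection from the ergodic $f$-invariant probability measures with~$\mu(V) > 0$ to the ergodic $F$-invariant probability measures with~$\int m \, d\nu < +\infty$.
The formulas of Abramov and Kac state that
\begin{equation}
\label{e:Kac}
h_\mu(f) = \mu(V) h_\nu(F)
\quad \text{and} \quad
\int u \, d\mu = \mu(V) \int \sum_{j = 0}^{m - 1} u \circ f^j \, d\nu,
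\end{equation}
for every Borel function~$u$ bounded from above, see for example~\cite{Zwe05}.

\subsection{Countable full shifts}
Let~$\cA$ be a countably infinite set and~$\sigma$ the shift on~$\Sigma := \cA^{\N_0}$.
Write~$[b]$ for the cylinder defined by a letter or a word~$b$.
A function~$\phi \colon \Sigma \to \R$ is \emph{H{\"o}lder} if there are~$C > 0$ and~$\lambda$ in~$(0,1)$ such that, for each~$k \ge 1$, it oscillates by at most~$C\lambda^k$ on every cylinder of length~$k$.
Its pressure is
$$ \sP(\phi) := \lim_{k \to +\infty} \frac{1}{k} \log \sum_{b \in \cA^k} \sup_{[b]} \exp \left( \phi + \phi \circ \sigma + \cdots + \phi \circ \sigma^{k - 1} \right). $$

\begin{theo}[\cite{MauUrb03}, \S\S2.1, 2.2 and~2.7]
\label{t:Gibbs}
Let~$\phi$ be H{\"o}lder and such that~$\sum_{b \in \cA} \sup_{[b]} e^\phi$ is finite.
\begin{enumerate}
\item[1.]
If~$\nu$ is an invariant probability measure and~$\phi$ is $\nu$-integrable, then
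$$ h_\nu(\sigma) + \int \phi \, d\nu \le \sP(\phi). $$
\item[2.]
There is an ergodic invariant probability measure~$\rho$, the \emph{Gibbs state} of~$\phi$, and a constant~$C$ such that~$\rho([b]) \le C \sup_{[b]} e^\phi$ for every~$b$ in~$\cA$.
If~$\phi$ is $\rho$-integrable, then equality holds in part~$1$ if and only if~$\nu = \rho$.
\end{enumerate}
\end{theo}

\subsection{Two factorizations}
From now on~$c$ is in~$[-2, -1.999]$ and~$f := f_c$.
The fixed points of~$f$ are
$$ \beta := \tfrac{1}{2} \left( 1 + \sqrt{1 - 4c} \right) \quad \text{and} \quad -a := 1 - \beta. $$
We have~$0.99 \le a \le 1$ and~$\beta + c = \beta(2 - \beta)$.
If~$c \neq -2$, then~$a < 1$, $\beta + c > 0$, and~$[-1,1] \subset I_c \subset (-\beta, \beta)$.
Since~$|z| > 2$ implies~$|f(z)| > |z|$, the Julia set and every orbit segment ending in~$B(2)$ lie in~$\overline{B(2)}$, where~$|Df| \le 4$.

\begin{lemm}[Expansion]
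\label{l:expansion}
Let~$r > 0$ satisfy~$\beta + c \le r^2/10$.
If~$|z| \le 2$ and~$|f^j(z)| \ge r$ for~$0 \le j < q$, then
$$ 8 |Df^q(z)|^2 \ge 1.9^{2q} \, |\beta^2 - f^q(z)^2|. $$
\end{lemm}
\begin{proof}
From~$\beta^2 + c = \beta$ we get
$$ \beta^2 - f(z)^2 = (\beta^2 - z^2)(z^2 + \beta + c). $$
When~$|z| \ge r$, the last factor has modulus at most~$1.1 |z|^2 \le |Df(z)|^2 / 1.9^2$.
Iterate this~$q$ times and use~$|\beta^2 - z^2| \le 8$.
\end{proof}

Put~$H_\pm := \{ z \in \overline{B(2)} \mid \pm \operatorname{Re} z \ge 0.505 \}$.
We say~$z$ \emph{shadows~$z'$ for~$p$ steps} if for each~$0 \le j < p$ the points~$f^j(z)$ and~$f^j(z')$ are both in~$H_+$ or both in~$H_-$.
Put~$\Delta := e^{1000}$.

\begin{lemm}[Distortion]
\label{l:distortion}
If~$z$ shadows~$z'$ for~$p$ steps, then
$$ f^p(z) - f^p(z') = Q \cdot (z - z'), \quad \text{where} \quad Q := \prod_{j = 0}^{p - 1} \left( f^j(z) + f^j(z') \right) $$
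satisfies~$1 \le |Q| \le 4^p$.
The ratio of any two of the numbers~$|Q|$, $|Df^p(z)|$, $|Df^p(z')|$ is at most~$\Delta$.
\end{lemm}
\begin{proof}
Write~$z_j := f^j(z)$ and~$z_j' := f^j(z')$.
For~$j < p$ we have
$$ z_{j + 1} - z_{j + 1}' = (z_j + z_j')(z_j - z_j') \quad \text{and} \quad 1.01 \le |z_j + z_j'| \le 4. $$
This gives the first assertion, and also~$\sum_{j < p} |z_j - z_j'| \le 4 \sum_{i \ge 0} 1.01^{-i} = 404$.
The numbers~$|z_j + z_j'|$, $|2z_j|$ and~$|2z_j'|$ are at least~$1$ and differ by at most~$2|z_j - z_j'|$, so their logarithms also differ by at most~$2|z_j - z_j'|$.
Summing over~$j$ completes the proof.
\end{proof}

\section{Parameters}
\label{s:parameters}
In this section we choose the parameter.
Fix an integer~$N \ge 1$ and a radius~$r$ by the conditions
\begin{equation}
\label{e:constants}
40 \Delta^3 (3/4)^N \le 1/100 \quad \text{and} \quad r := 2^{-N}/100.
\end{equation}
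For a parameter~$c$ and an integer~$p \ge 0$, put
$$ c_p := f^p(c), \quad \chi := \tfrac{1}{4} \log |4(c + 1)|, \quad \text{and} \quad w_p := e^{p \chi} |Df^p(c)|^{-1/2}. $$
Note that~$1 < e^\chi \le \sqrt{2}$.

\begin{prop}
\label{p:parameter}
There are parameters~$c > -2$ arbitrarily close to~$-2$ that satisfy~$\beta + c \le r^2/10$ and the following properties.
\begin{enumerate}
\item[1.]
We have~$|c_p| \ge 0.51$ for every~$p \ge 0$.
\item[2.]
We have~$w_p \le 2 \Delta^{3/2} (3/4)^N$ for every~$p \ge N$.
Moreover, there is~$C > 1$ such that~$C^{-1} \sqrt{p} \le - \log w_p \le C \sqrt{p}$ for all large~$p$.
In particular, $\chicrit = 2\chi$.
\item[3.]
There is an infinite set~$S$ of positive integers with~$\sum_{p \in S} w_p^4 > (4 \Delta^{3/2})^4$, and for each~$p$ in~$S$ a point~$x_p$ in~$(0, r)$, such that~$f(x_p)$ shadows~$c$ for~$p$ steps,
$$ f^{p + 1}(x_p) = 0, \quad \text{and} \quad |Df^{p + 1}(x_p)| \le 2 \Delta^{3/2} |Df^p(c)|^{1/2}. $$
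\end{enumerate}
\end{prop}

The proof is in~\S\ref{ss:itinerary}, after we show that the signs along the critical orbit can be prescribed.

\subsection{The horseshoe}
\label{ss:horseshoe}
Put~$\psi_\pm(x) := \pm \sqrt{x - c}$ and~$A := [-a, a]$.
The map~$\psi_+$ is a contraction from~$[-a, \beta]$ onto~$[a, \beta]$ that fixes~$\beta$, and~$\psi_-$ maps~$A$ into~$[-\sqrt{3}, -a]$.
Since~$1.999 - \sqrt{3} > 0.51^2$, the inverse branches~$\tau_\pm := \psi_\pm \circ \psi_-$ of~$f^2$ satisfy
$$ \tau_\pm(A) \subset \pm [0.51, a] \quad \text{and} \quad |D\tau_\pm| \le (4 \cdot 0.51 \cdot a)^{-1} < 1/2 \text{ on } A. $$
The fixed point of~$\tau_-$ is~$-a$, and~$|Df^2(-a)| = 4a^2 = 4(|c| - a)$.
The fixed point~$\xi$ of~$\tau_+$ has~$\xi$ in~$H_+$ and~$f(\xi)$ in~$H_-$.
So~$\xi$ and~$f(\xi)$ are the roots of~$z^2 + z + c + 1$, and~$|Df^2(\xi)| = 4(|c| - 1) = e^{4\chi}$.
Hence for~$c \neq -2$,
\begin{equation}
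\label{e:theta}
\theta := \left| \frac{Df^2(\xi)}{Df^2(-a)} \right|^{1/2} = \left( \frac{|c| - 1}{|c| - a} \right)^{1/2} < 1.
\end{equation}

\begin{lemm}
\label{l:itinerary}
Let~$\delta$ be in~$(0, 10^{-3})$ and let~$n$ be sufficiently large in terms of~$\delta$.
Then for every~$\omega$ in~$\{+, -\}^{\N_0}$ there is~$c$ in~$(-2, -2 + \delta)$ such that~$c_j \ge a$ for~$0 < j < n$, and such that for every~$k \ge 0$,
$$ 0.51 \le \omega_k c_{n + 2k} \le a \quad \text{and} \quad c_{n + 2k + 1} \le -a. $$
Moreover, for every~$k \ge 0$ there is a real point~$y_k$ that shadows~$c$ for~$n + 2k$ steps and satisfies~$f^{n + 2k}(y_k) = 0$.
\end{lemm}
\begin{proof}
The limit~$x(c) := \lim_{k \to +\infty} \tau_{\omega_0} \circ \cdots \circ \tau_{\omega_k}(0)$ belongs to~$A$.
It is uniform in~$c$, so it is continuous in~$c$.
Put~$\Psi_c := \psi_- \circ \psi_+^{n - 1}$.
For~$c = -2$ we have~$\Psi_c > - \beta = c$ on~$A$.
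For~$c = -2 + \delta$ the map~$\Psi_c$ converges uniformly on~$A$ to~$-\beta < c$ as~$n \to +\infty$.
So for large~$n$, independent of~$\omega$, the intermediate value theorem gives~$c$ in~$(-2, -2 + \delta)$ with~$c = \Psi_c(x(c))$.
This parameter and the points~$y_k := \Psi_c \circ \tau_{\omega_0} \circ \cdots \circ \tau_{\omega_{k - 1}}(0)$ have the stated properties.
\end{proof}

\subsection{Proof of Proposition~\ref{p:parameter}}
\label{ss:itinerary}
Let~$\delta$ be small enough that~$\beta + c \le r^2/10$ on~$(-2, -2 + \delta)$.
Fix~$n \ge N$ as in Lemma~\ref{l:itinerary} and such that~$\Delta^2 \, 3.6^{-n} < r^2$.
The parameters in~$[-2, -2 + \delta]$ with~$|c_n| \le 1$ form a compact set that omits~$-2$.
By~\eqref{e:theta}, there is an even integer~$L$ such that~$\Delta \theta^L \le 1/2$ throughout this set, and such that
\begin{equation}
\label{e:L}
(L/2) \left( 2^{-n} \Delta^{-1/2} \right)^4 > (4 \Delta^{3/2})^4.
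\end{equation}
Let~$c$ be given by Lemma~\ref{l:itinerary} for the sequence
$$ \omega := (+)^{L} (-)^{L} \; (+)^{2L} (-)^{L} \; (+)^{3L} (-)^{L} \cdots, $$
where exponents denote repetition.
We call each word~$(+)^{iL} (-)^L$ a \emph{block}.
Part~$1$ is immediate.

\partn{Part 2}
The point~$-c$ shadows~$\beta$ for~$n$ steps, so Lemma~\ref{l:distortion} gives
\begin{equation}
\label{e:initial}
|Df^p(c)| \ge \Delta^{-1} 3.6^p \quad \text{and} \quad w_p \le \Delta^{1/2} (3/4)^p \quad \text{for } p \le n.
\end{equation}
Suppose~$\omega_k = \cdots = \omega_{k + i - 1}$.
If this sign is~$+$, then~$c_{n + 2k}$ shadows~$\xi$ for~$2i$ steps, so~$w_{n + 2k + 2i} / w_{n + 2k}$ is within a factor~$\Delta^{1/2}$ of~$1$.
If it is~$-$, then~$c_{n + 2k}$ shadows~$-a$, and the same ratio is within a factor~$\Delta^{1/2}$ of~$\theta^i$.
Therefore, if the first~$k$ symbols of~$\omega$ contain exactly~$j$ complete blocks,
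$$ (\theta^L / \Delta)^{j + 1} w_n \le w_{n + 2k} \le \Delta 2^{-j} w_n. $$
Here~$j / \sqrt{k} \to \sqrt{2/L}$ as~$k \to +\infty$.
Since~$w_{p + 1} / w_p = e^\chi |2c_p|^{-1/2}$ is always in~$[1/2, 2]$, part~$2$ follows from these bounds and~\eqref{e:initial}.

\partn{Part 3}
Let~$S$ be the set of the integers~$p = n + 2k$, with~$k \ge 0$, for which~$y_k > c$.
By Lemma~\ref{l:distortion} we have~$-c_p = Q \cdot (y_k - c)$, where~$Q$ has the sign of~$c_0 \cdots c_{p - 1}$.
So~$p$ is in~$S$ if and only if~$c_0 \cdots c_p < 0$.
If~$\omega_{k + 1} = +$, then~$c_{p + 1} c_{p + 2} < 0$, and exactly one of~$p$ and~$p + 2$ is in~$S$.
Thus~$S$ is infinite, and it contains~$L/2$ of the integers~$n + 2k$ with~$0 \le k < L$.
For each of these we have~$w_{n + 2k} \ge \Delta^{-1/2} w_n \ge \Delta^{-1/2} 2^{-n}$, so the bound on the sum follows from~\eqref{e:L}.

For~$p = n + 2k$ in~$S$ put~$x_p := \sqrt{y_k - c}$, so that~$f(x_p) = y_k$.
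Since~$|Df^p(c)|$ increases with~$p$, Lemma~\ref{l:distortion} and~\eqref{e:initial} give
$$ x_p^2 = |c_p| / |Q| \le \Delta |Df^p(c)|^{-1} \le \Delta^2 \, 3.6^{-n} < r^2, $$
and~$|Df^{p + 1}(x_p)| = 2 x_p |Df^p(y_k)| \le 2 \Delta^{3/2} |Df^p(c)|^{1/2}$.
\qed

\section{Reduced statement}
\label{s:reduced}
Here we reduce the Main Theorem to a statement about a first return map, which is proved in~\S\ref{s:induced}.
For the rest of the paper, $c$ is a parameter given by Proposition~\ref{p:parameter}.

The disk~$B(1/2)$ contains none of the points~$c_p$.
So for every~$m \ge 1$ all the inverse branches of~$f^m$ are defined and univalent on~$B(1/2)$.
We call such a map~$g$ a \emph{branch}, and put
$$ m(g) := m \quad \text{and} \quad W(g) := e^{m\chi} |Dg(0)|. $$
A branch is \emph{real} if it commutes with complex conjugation, which happens as soon as it takes a real value at one real point.
Since~$r \le 1/200$, by~\S\ref{ss:Koebe} every branch satisfies
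\begin{equation}
\label{e:Koebe}
|Dg(z)| \le 2 |Dg(z')| \quad \text{for all } z, z' \text{ in } B(3r).
\end{equation}

\begin{propalph}
\label{p:induced}
There is an open set~$V$ with~$B(r) \subset V \subset B(3r/2)$, and a family~$\cG$ of branches, with the following properties.
\begin{enumerate}
\item[1.]
Each~$g$ in~$\cG$ maps~$B(2r)$ into~$V$.
The sets~$g(V)$ partition the set of points of~$V$ that return to~$V$, and the first return time on~$g(V)$ is~$m(g)$.
\item[2.]
We have~$W(g) \le 1/100$ for every~$g$ in~$\cG$, and~$\sum_{g \in \cG} m(g) W(g)^3 < +\infty$.
\item[3.]
The family~$\cG^{\R}$ of real branches in~$\cG$ satisfies~$\sum_{g \in \cG^{\R}} W(g)^4 > 16$.
It contains a sequence of distinct branches along which~$m(g)^{-1} \log W(g) \to 0$.
\end{enumerate}
\end{propalph}

\subsection{Proof of the Main Theorem assuming Proposition~\ref{p:induced}}
By Proposition~\ref{p:parameter}, the critical point is non-recurrent and~$\chicrit / 2 = \chi > 0$.
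Put~$\cA := \cG^{\R}$ if~$X = I_c$, and~$\cA := \cG$ if~$X = J_c$.

\partn{1. Coding}
By~\eqref{e:Koebe}, each~$g$ in~$\cG$ maps~$B(2r)$ into~$V$ with~$|Dg| \le 1/50$.
So for every sequence~$\gamma = (g_0, g_1, \ldots)$ in~$\cG^{\N_0}$ the limit
$$ \pi(\gamma) := \lim_{k \to +\infty} g_0 \circ \cdots \circ g_k(0) $$
exists in~$\overline{B(3r/2)}$, and~$\pi(\gamma) = g_0(\pi(\sigma\gamma))$ is in~$V$.
By part~$1$ of Proposition~\ref{p:induced}, $\pi$ is a Borel isomorphism onto the set~$V_\infty$ of points of~$V$ that visit~$V$ infinitely often, and it conjugates~$\sigma$ to the first return map.
The point~$\pi(\gamma)$ is in~$J_c$, since it is the limit of the fixed points of~$g_0 \circ \cdots \circ g_k$, which are repelling periodic points of~$f$.
It is in~$I_c$ if and only if all the~$g_k$ are real.
So in both cases~$\pi$ identifies~$\Sigma = \cA^{\N_0}$ with~$V_\infty \cap X$.

\partn{2. The Gibbs state}
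Define~$\phi \colon \Sigma \to \R$ by
$$ \phi(\gamma) := m(g_0) \chi - \log |Df^{m(g_0)}(\pi(\gamma))| = m(g_0) \chi + \log |Dg_0(\pi(\sigma\gamma))|. $$
This function is H{\"o}lder, by~\S\ref{ss:Koebe} and the contraction of the branches.
On the cylinder~$[g]$ we have
\begin{equation}
\label{e:phi}
W(g)/2 \le e^\phi \le 2W(g) \le 1/50 \quad \text{and} \quad |\phi| \le m(g) \log 4.
\end{equation}
Hence for~$t > 0$,
$$ \log \sum_{g \in \cA} (W(g)/2)^t \le \sP(t\phi) \le \log \sum_{g \in \cA} (2W(g))^t. $$
By Proposition~\ref{p:induced}, the convex function~$t \mapsto \sP(t\phi)$ is finite on~$[3, +\infty)$, is positive at~$t = 4$, and tends to~$-\infty$ as~$t \to +\infty$.
So it vanishes at some~$t_* > 4$.
Let~$\rho$ be the Gibbs state of~$t_* \phi$.
By Theorem~\ref{t:Gibbs} and~\eqref{e:phi}, for some constant~$C$,
$$ \int m \, d\rho \le C \sum_{g \in \cA} m(g) (2W(g))^{t_*} < +\infty. $$
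So~$\phi$ is $\rho$-integrable, and by~\S\ref{ss:Kac} the measure~$\rho$ corresponds to an ergodic $f$-invariant probability measure~$\mu_*$ on~$X$.

\partn{3. The main inequality}
We claim that every invariant probability measure~$\mu$ on~$X$ satisfies
\begin{equation}
\label{e:main}
\chi_\mu > \chi \quad \text{and} \quad h_\mu \le t_* (\chi_\mu - \chi), \quad \text{with equality if and only if } \mu = \mu_*.
\end{equation}
Both~$h_\mu$ and~$\chi_\mu$ are averages over the ergodic decomposition of~$\mu$, so we can assume~$\mu$ is ergodic.

Suppose~$\mu(V) > 0$, and let~$\nu$ be the corresponding measure on~$\Sigma$.
By~\eqref{e:phi} the function~$\phi$ is negative and $\nu$-integrable.
From~\eqref{e:Kac} with~$u = \log |Df| - \chi$ we get~$\chi_\mu - \chi = - \mu(V) \int \phi \, d\nu > 0$ and
$$ h_\mu - t_* (\chi_\mu - \chi) = \mu(V) \left( h_\nu(\sigma) + \int t_* \phi \, d\nu \right). $$
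Since~$\sP(t_* \phi) = 0$, Theorem~\ref{t:Gibbs} shows that this is at most~$0$, with equality exactly when~$\nu = \rho$.

Suppose~$\mu(V) = 0$.
If~$\mu$ is the Dirac mass at~$\beta$, then~$\chi_\mu = \log (2\beta) > \log 1.9$.
Otherwise almost every point is recurrent, is different from~$\pm \beta$, and never visits~$B(r)$, so Lemma~\ref{l:expansion} and Birkhoff's theorem give~$\chi_\mu \ge \log 1.9$.
In either case~$\chi_\mu - \chi \ge \log (4/3)$, and
$$ h_\mu \le \log 2 < 4 \log (4/3) < t_* (\chi_\mu - \chi). $$
This proves~\eqref{e:main}.

\partn{4. The phase transition}
The fixed point of a branch~$g$ in~$\cG^{\R}$ is a periodic point of~$f$ in~$X$.
By~\eqref{e:phi}, its Lyapunov exponent is between~$\chi$ and~$\chi + m(g)^{-1} \log (2/W(g))$.
So part~$3$ of Proposition~\ref{p:induced} gives~$P_X(t) \ge - t\chi$ for every~$t$.
Together with~\eqref{e:main}, this shows that~$P_X(t) = -t\chi$ for~$t \ge t_*$, that~$\mu_*$ is the unique equilibrium state at~$t_*$, and that~$h_{\mu_*} > 0$.
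The graph of~$P_X$ lies above the two lines
$$ t \mapsto - t\chi \quad \text{and} \quad t \mapsto h_{\mu_*} - t \chi_{\mu_*}, $$
and touches both at~$t_*$.
Their slopes are different, so~$P_X$ is not differentiable at~$t_*$.

\partn{5. Topological exactness}
The function~$|\beta^2 - x^2|$ is bounded away from~$0$ on~$I_c$.
So by Lemma~\ref{l:expansion}, every non-degenerate interval in~$I_c$ has an iterate that meets~$V$; otherwise the lengths of its iterates would be unbounded.
By Baire's theorem, the points that visit~$V$ infinitely often are dense in~$I_c$.
The orbit of such a point avoids~$0$, because~$0$ never returns to~$V$.
Therefore every non-degenerate interval~$T$ in~$I_c$ has an iterate that is a neighborhood in~$\R$ of a real point~$\pi(g_0, g_1, \ldots)$.
This iterate contains~$g_0 \circ \cdots \circ g_k((-r, r))$ for large~$k$, so a later iterate contains~$(-r, r)$.
For~$p$ in~$S$ the set~$f^{p + 1}([0, x_p])$ contains~$0$ and~$c_p$, so some iterate of~$T$ contains~$[0, 1/2]$ or~$[-1/2, 0]$.
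Finally, $f^3(\pm 1/2) < 0$ and~$f^3(0) > 3/2$, while~$f([0, 3/2]) \supset [c, 0]$ and~$f([c, 0]) = I_c$.
So some iterate of~$T$ is equal to~$I_c$.
\qed

\section{Induced map}
\label{s:induced}
It remains to prove Proposition~\ref{p:induced}.
We estimate the derivative of a return in~\S\ref{ss:returns}, use this estimate to construct~$V$ in~\S\ref{ss:nice}, and conclude in~\S\ref{ss:proof}.

\subsection{Derivative estimate}
\label{ss:returns}
\begin{lemm}
\label{l:return}
Let~$z$ in~$B(3r)$ and~$m \ge 1$ be such that~$f^m(z)$ is in~$B(3r)$ and~$|f^j(z)| \ge r$ for~$0 < j < m$.
Then there is a largest integer~$p$ such that~$f(z)$ shadows~$c$ for~$p$ steps, the integer~$q := m - 1 - p$ is non-negative, and
$$ e^{m\chi} |Df^m(z)|^{-1} \le 20 \Delta^{3/2} w_p (3/4)^q \le 1/100. $$
\end{lemm}
\begin{proof}
Since~$f^m(z)$ is in neither~$H_+$ nor~$H_-$, we have~$p \le m - 1$.
The point~$y := f^{p + 1}(z)$ is in~$\overline{B(2)}$, but not in the set~$H_\pm$ that contains~$c_p$.
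As~$c_p$ is real and~$|c_p| \ge 0.51$, Lemma~\ref{l:distortion} applied to~$f(z)$ and~$c$ gives
$$ 1/200 \le |y - c_p| = |Q| \, |z|^2. $$
From~$|Q| \le 4^p$, $|z| < 3r$ and~\eqref{e:constants} we get~$p \ge N$.
From~$|Q| \le \Delta |Df^p(c)|$ we get
$$ |Df^{p + 1}(z)| = 2|z| \, |Df^p(f(z))| \ge \frac{2 |Df^p(c)|^{1/2}}{\sqrt{200} \, \Delta^{3/2}}. $$
For the remaining~$q$ steps, Lemma~\ref{l:expansion} and~$|\beta^2 - f^m(z)^2| \ge 2$ give~$|Df^q(y)| \ge 1.9^q / 2$.
Multiplying these two bounds, and using~$e^\chi \le \sqrt{2}$ and~$\sqrt{2}/1.9 < 3/4$, we obtain the first inequality.
The second follows from~$p \ge N$, part~$2$ of Proposition~\ref{p:parameter}, and~\eqref{e:constants}.
\end{proof}

\subsection{A nice set}
\label{ss:nice}
\begin{lemm}
\label{l:nice}
There is an open set~$V$ with~$B(r) \subset V \subset B(3r/2)$ such that for every branch~$g$, the set~$g(B(2r))$ is either contained in~$V$ or disjoint from~$V$.
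\end{lemm}
\begin{proof}
Put~$U_0 := \emptyset$ and~$U_k := \bigcup_{j = 1}^k f^{-j}(B(2r))$.
We show by induction on~$k$ that every connected component~$Y$ of~$U_k$ that meets~$B(2r)$ has diameter at most~$r/4$.

Let~$k \ge 1$, and let~$m \ge 1$ be the least integer such that~$f^m(Y)$ meets~$B(2r)$.
By the minimality of~$m$, the connected set~$f^m(Y)$ is contained in~$B(2r) \cup U_{k - 1}$.
It is therefore contained in the union of~$B(2r)$ and of the components of~$U_{k - 1}$ that meet~$B(2r)$.
By the induction hypothesis, $f^m(Y) \subset B(3r)$.
So~$Y \subset g(B(3r))$ for a branch~$g$ with~$m(g) = m$.
Lemma~\ref{l:return}, applied to a point of~$Y \cap B(2r)$, and~\eqref{e:Koebe} give~$|Dg| \le 1/50$ on~$B(3r)$.
Thus the diameter of~$Y$ is at most~$6r/50 < r/4$.

The same bound holds for the components of~$U := \bigcup_k U_k$ that meet~$B(2r)$, because every path in~$U$ lies in some~$U_k$.
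Let~$V$ be the union of~$B(r)$ and of the components of~$U$ that meet~$B(r)$.
Then~$V \subset B(3r/2)$, and each component of~$U$ is contained in~$V$ or disjoint from~$V$.
The lemma follows, since~$g(B(2r))$ is a connected subset of~$U$ for every branch~$g$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:induced}}
\label{ss:proof}
Let~$V$ be given by Lemma~\ref{l:nice}.
Let~$\cG$ be the family of branches~$g$ such that~$g(0)$ is in~$V$ and~$f^j(g(0))$ is not in~$V$ for~$0 < j < m(g)$.

\partn{Part 1}
If~$g$ is a branch, then so is~$f^j \circ g$ for~$0 \le j < m(g)$.
By Lemma~\ref{l:nice}, whether~$f^j(g(z))$ belongs to~$V$ does not depend on the point~$z$ of~$B(2r)$.
So each~$g$ in~$\cG$ maps~$B(2r)$ into~$V$, and the first return time on~$g(V)$ is~$m(g)$.
Conversely, if a point~$z$ of~$V$ first returns at time~$m$, then the unique inverse branch of~$f^m$ that sends~$f^m(z)$ to~$z$ is in~$\cG$.

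\partn{Part 2}
For~$g$ in~$\cG$, Lemma~\ref{l:return} applies to~$z = g(0)$ and~$m = m(g)$.
It gives integers~$p, q \ge 0$ with~$m(g) = p + q + 1$ and
$$ W(g) \le 20 \Delta^{3/2} w_p (3/4)^q \le 1/100. $$
At most~$2^{q + 1}$ branches give the same pair~$(p, q)$.
Indeed, $f^{p + 1}(z)$ is one of the~$2^q$ points of~$f^{-q}(0)$.
This point determines~$f(z)$, because by Lemma~\ref{l:distortion} the map~$f^p$ is injective on the set of points that shadow~$c$ for~$p$ steps.
Then~$z$ is determined up to sign.
Hence
$$ \sum_{g \in \cG} m(g) W(g)^3 \le 2 \left( 20 \Delta^{3/2} \right)^3 \sum_{p, q \ge 0} (p + q + 1) \, w_p^3 \left( \frac{27}{32} \right)^q, $$
which is finite by part~$2$ of Proposition~\ref{p:parameter}.

\partn{Part 3}
For~$p$ in~$S$, the point~$x_p$ is in~$V$, its next~$p$ iterates are in~$H_+ \cup H_-$, and~$f^{p + 1}(x_p) = 0$.
So the inverse branch~$g$ of~$f^{p + 1}$ with~$g(0) = x_p$ is in~$\cG^{\R}$, and it satisfies
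$$ w_p / (2 \Delta^{3/2}) \le W(g) \le 1. $$
These branches are distinct for distinct~$p$.
Both assertions now follow from parts~$2$ and~$3$ of Proposition~\ref{p:parameter}.
\qed

\end{document}
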